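\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vr}{\varepsilon}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\FBL}{\mathrm{FBL}}
\newcommand{\FVL}{\mathrm{FVL}}
\newcommand{\FBLp}{\mathrm{FBL}^{(p)}}
\newcommand{\Hp}{H_{w^*}^{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\weak}{\mathrm{weak}}

\begin{document}

\title[Upper bound properties: dependence on $p$]{Upper bound properties of free Banach lattices: the dependence on $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ianina and Oikhberg proved that the free $p$-convex Banach lattice $\FBLp[X]$ has the Fatou property exactly when $X$ has the Gelfand-Phillips property of order $p$ ($p$-GPP), and that the larger lattice $\Hp[X]$ has it exactly when $X$ has the weak $p$-GPP. We (i) sharpen these characterizations to a dichotomy involving only sequences; (ii) determine all pairs of sets of exponents on which the two properties can hold, both for general and for separable $X$. In particular, the Fatou property passes from $\FBL^{(q)}[X]$ to $\FBLp[X]$ for every $X$ if and only if $p=q$, or $p=2$ and $q>1$. It follows that the $p$-GPP differs from its weak version for every $p$, including the remaining range $1<p<2$. We also show that the $p$-GPP does not pass to subspaces, which answers a question of Ianina and Oikhberg, and that it neither implies nor follows from the Radon-Nikod\'ym property.
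\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

Let $X$ be a real Banach space and $1\le p<\infty$. The free $p$-convex Banach lattice $\FBLp[X]$ is generated by an isometric copy of $X$, and operators from $X$ into Banach lattices with $p$-convexity constant $1$ extend to lattice homomorphisms on it, with the same norm. We work with its concrete description from \cite{OTTT}. For a positively homogeneous $f:X^*\to\mathbb R$, put
\[
\|f\|_p=\sup\Big\{\Big(\sum_{j=1}^m|f(x_j^*)|^p\Big)^{1/p}:\ \|(x_j^*)_{j=1}^m\|_{p,\weak}\le1\Big\},
\]
where $\|(x_j^*)\|_{p,\weak}$ is the norm of the operator $(x_j^*):X\to\ell_p^m$. Three lattices will concern us:
\begin{itemize}
\item $\Hp[X]$ consists of the functions with $\|f\|_p<\infty$ which are weak$^*$ continuous on bounded sets;
\item $\FVL[X]$ is its sublattice generated by the evaluations $\delta_x$, $x\in X$;
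\item $\FBLp[X]$ is the closure of $\FVL[X]$ in $\Hp[X]$.
\end{itemize}

A Banach lattice has the \emph{$\lambda$-Fatou property} if $0\le z_\alpha\uparrow z$ implies $\|z\|\le\lambda\sup_\alpha\|z_\alpha\|$; the \emph{Fatou property} is the case $\lambda=1$. It is \emph{monotonically bounded} if all norm bounded increasing positive nets are order bounded, and \emph{$1$-monotonically bounded} if such nets in the unit ball have upper bounds in the unit ball. The \emph{countable} versions refer to sequences.

For free lattices, these properties were examined in \cite{ART,ABT}, and then characterized by Ianina and Oikhberg \cite{IO}. Say that $X$ has the \emph{$p$-GPP} (the \emph{weak $p$-GPP}) if its $p$-limited subsets are relatively $p$-compact (relatively compact); see \cite{DP,AM} and Section~\ref{s:sets}. By \cite[Corollaries 5.3 and 5.11]{IO},
\begin{align*}
\cF(X)&:=\{p:\FBLp[X]\text{ has the Fatou property}\}=\{p:X\text{ has the $p$-GPP}\},\\
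\cW(X)&:=\{p:\Hp[X]\text{ has the Fatou property}\}=\{p:X\text{ has the weak $p$-GPP}\}.
\end{align*}
This treats one exponent at a time. As for the sets themselves, \cite[Section 7]{IO} shows that $\cF(X)=[1,\infty)$ for dual spaces with the Radon-Nikod\'ym property (RNP), and that $\cW(X)=\emptyset$ if $X$ contains $c_0$ or $L_1$. It also gives spaces with $p\in\cW(X)\setminus\cF(X)$ for $p=1$ and for $p\ge2$, which settles a question of Ardakani and Miranda \cite{AM} for those exponents. None of these results decides whether the Fatou property depends on $p$. Our main theorem describes the dependence completely.

\begin{theorem}\label{main}
Let $F,W\subset[1,\infty)$. A Banach space $X$ with $\cF(X)=F$ and $\cW(X)=W$ exists if and only if the following hold:
\begin{enumerate}
\item[(a)] if $1\le q<p$ and $p\in W$, then $q\in W$;
\item[(b)] $F\subset W$;
\item[(c)] either $2\in F$, or $F\subset\{1\}$.
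\end{enumerate}
A separable such $X$ exists if and only if, in addition, $F$ is coanalytic. In both cases, $X$ can be chosen to have the RNP, and it can be chosen to fail it.
\end{theorem}

For instance, for a suitable separable $X$, the lattice $\FBLp[X]$ has the Fatou property exactly when $p$ is rational. We single out three consequences:
\begin{itemize}
\item The $q$-GPP implies the $p$-GPP if and only if $p=q$, or $p=2$ and $q>1$; that is, if and only if $L_p$ is isomorphic to a complemented subspace of $L_q$.
\item The weak $q$-GPP implies the weak $p$-GPP if and only if $p\le q$.
\item One separable space has the weak $p$-GPP for all $p$, and the $p$-GPP for no $p$. This answers the question of \cite{AM} in the whole range.
\end{itemize}

Section~\ref{s:sets} contains the tools. In Section~\ref{s:count} we sharpen the characterization from \cite{IO}: either $\FBLp[X]$ is $1$-monotonically bounded, or each of its positive elements is the supremum of an increasing sequence of arbitrarily small norm. The same holds for $\Hp[X]$. Section~\ref{s:nec} proves the necessity in Theorem~\ref{main}, and Section~\ref{s:suf} the sufficiency. In Section~\ref{s:ex} we show that the $p$-GPP is not inherited by subspaces, answering the question in \cite[Remark 3.12]{IO}, and that it does not imply the RNP, even for dual spaces.

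The closed unit ball of $X$ is $\ball(X)$, and $p'$ is the exponent conjugate to $p$. The letters $p,q$ always denote finite exponents. The constant $C$ may change from line to line. For summing operators we refer to \cite{DJT}, for the RNP to \cite{DU}, and for probabilistic inequalities to \cite{LeT}.

\section{Functions generated by sets}\label{s:sets}

For a bounded $A\subset X$, let $h_A(x^*)=\sup_{a\in A}|x^*(a)|$. For an operator $V=(x_j^*):X\to\ell_p^m$ and a subspace $H\subset X^*$, put
\[
|V|_A=\Big(\sum_jh_A(x_j^*)^p\Big)^{1/p},\qquad m_p(A;H)=\sup\{|V|_A:\|V\|\le1,\ x_j^*\in H\}.
\]
We abbreviate $m_p(A;X^*)=\|h_A\|_p$ to $m_p(A)$. The set $A$ is \emph{$p$-limited} if $m_p(A)<\infty$. It is \emph{relatively $p$-compact} if, for some $(x_k)\in\ell_p(X)$, it lies in the \emph{$p$-convex hull} $\{\sum_k\alpha_kx_k:\alpha\in\ball(\ell_{p'})\}$. Both classes are stable under subsets, finite sums, and images under operators. We use the following facts.

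\begin{enumerate}
\item[(P1)] A $p$-limited set is relatively weakly compact, and $q$-limited for $q>p$ \cite{DP}.
\item[(P2)] A bounded set $A$ is relatively $p$-compact if and only if $\inf_Hm_p(A;H)=0$, where $H$ runs over the closed finite codimensional subspaces of $X^*$. This is \cite[Proposition 3.9]{IO}, applied to the natural operator $\ell_1(A)\to X$.
\item[(P3)] If $A$ lies in the $p$-convex hull of $(x_k)$, then $|V|_A^p\le\sum_k\|Vx_k\|^p$. Hence $A$ is $p$-limited, and $|V_n|_A\to0$ whenever $\sup_n\|V_n\|<\infty$ and $\|V_nx\|\to0$ for every $x$.
\item[(P4)] Let $m_p(A)\le1$. Pietsch's theorem gives a probability $\mu$ on $\ball(X^{**})$ with $h_A(x^*)\le\|\Theta x^*\|_{L_p(\mu)}$, where $\Theta:X^*\to L_\infty(\mu)$ is the evaluation map. Define $U:L_1(\mu)\to X^{**}$ by $\langle Uf,x^*\rangle=\int f\,\Theta x^*\,d\mu$. By the Hahn-Banach theorem, $A\subset U(\ball(L_{p'}(\mu)))$.
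\item[(P5)] If a bounded set $A$ is not relatively compact, or not relatively $p$-compact, then the same is true of some countable subset. Indeed, if $A$ is not relatively compact, take a separated sequence. Otherwise, take a countable dense subset and use (P2).
\end{enumerate}

\begin{lemma}\label{three}
Let $E$ be a closed subspace of $X$ such that $X/E$ has the $q$-GPP. Suppose that every subset of $E$ which is $q$-limited in $X$ is relatively $q$-compact in $X$ (respectively, relatively compact). Then $X$ has the $q$-GPP (respectively, the weak $q$-GPP).
\end{lemma}

\begin{proof}
The image of a $q$-limited set $A\subset X$ lies in the $q$-convex hull of a sequence from $\ell_q(X/E)$. Lift it to a sequence from $\ell_q(X)$, with $q$-convex hull $K$. Then $A\subset K+((A-K)\cap E)$, and the second summand is $q$-limited in $X$.
\end{proof}

On an $\ell_1$-sum, $P_D$ denotes the projection onto the coordinates in $D$, and $P_D^\perp$ the complementary projection.

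\begin{lemma}\label{sums}
Let $E=(\bigoplus_tE_t)_1$, over an arbitrary index set.
\begin{enumerate}
\item Suppose $E$ is embedded in $X$, $B\subset E$ is bounded, and $m_q(P_D^\perp B)>c>0$ for all finite $D$, with $m_q$ computed in $X$. Then there are disjoint finite sets $D_n$ and contractions $V_n:X\to\ell_q^{m_n}$ with $|V_nP_{D_n}|_B>c$.
\item $\cF(E)=\bigcap_t\cF(E_t)$ and $\cW(E)=\bigcap_t\cW(E_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $D=D_1\cup\dots\cup D_{n-1}$, choose a contraction $V_n$ with $|V_nP_D^\perp|_B>c$. Finitely many points of $B$ witness this inequality, so $P_D^\perp$ can be replaced by $P_{D_n}$ for a large finite $D_n$ disjoint from $D$.

(2) Both properties pass to complemented subspaces. Conversely, let $B\subset E$ be $q$-limited. Then $\inf_Dm_q(P_D^\perp B)=0$. Otherwise (1), with $X=E$, gives contractions $R_M=(V_nP_{D_n})_{n\le M}$ with $|R_M|_B\ge cM^{1/q}$ for every $M$. If each $E_t$ has the $q$-GPP, then $P_DB$ is relatively $q$-compact for finite $D$, and by (P2) so is $B$. The weak property is handled in the same way, since $\sup_{x\in B}\|P_D^\perp x\|\le m_q(P_D^\perp B)$.
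\end{proof}

\section{Countable upper bound properties}\label{s:count}

In \cite[Remark 5.12]{IO}, the failure of the countable Fatou property is obtained under an additional assumption. No such assumption is needed, and the failure occurs at every positive element. The proof adapts the perturbation arguments of \cite[Theorem 5.2 and Proposition 5.10]{IO}.

\begin{theorem}\label{dich}
Suppose that either
\begin{enumerate}
\item $X$ fails the $p$-GPP, and $Z=\FBLp[X]$; or
\item $X$ fails the weak $p$-GPP, and $Z=\Hp[X]$.
\end{enumerate}
Then for every $f\in Z_+$ and $\vr>0$ there is a sequence $0\le f_n\uparrow f$ in $Z$ with $\sup_n\|f_n\|_p\le\vr$.
\end{theorem}

\begin{proof}
By (P5) and scaling, the failure is witnessed by a set $A=\{a_k:k\in\N\}$ with $m_p(A)\le\vr$. Let $f_n=f\wedge\bigvee_{k\le n}|\delta_{a_k}|$, and let $g\in Z$ be an upper bound of $(f_n)$. Then $g\ge f\wedge h_A$ pointwise. We fix $x^*\in X^*$ and show that $g(x^*)\ge f(x^*)$. Put $\kappa=f(x^*)+h_A(x^*)$.

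(1) By (P2), there is $M$ with the following property: for every finite dimensional $G\subset X$, some finite family $(x_j^*)\subset G^\perp$ has $\|(x_j^*)\|_{p,\weak}\le M$, and the numbers $\alpha_j=h_A(x_j^*)$ satisfy $\sum_j\alpha_j^p=1$. Approximate $f,g$ within $\delta$ by $f',g'\in\FVL[X]$, and let $G$ be spanned by the generators occurring in $f'$ and $g'$.

The family $z_j^*=\alpha_jx^*+\kappa x_j^*$ has weak $p$-norm at most $M'=\|x^*\|+\kappa M$, and $f'(z_j^*)=\alpha_jf'(x^*)$. Hence $(f(z_j^*)-\alpha_jf(x^*))_j$ has $\ell_p$-norm at most $2\delta M'$, and likewise for $g$. Since $h_A(z_j^*)\ge\alpha_jf(x^*)$, we have $g(z_j^*)\ge f(z_j^*)\wedge\alpha_jf(x^*)$, and so
\[
\alpha_j\big(f(x^*)-g(x^*)\big)\le|f(z_j^*)-\alpha_jf(x^*)|+|g(z_j^*)-\alpha_jg(x^*)|.
\]
Thus $f(x^*)-g(x^*)\le4\delta M'$, and $\delta$ is arbitrary.

(2) As $A$ is not relatively compact, there is a bounded net $x_G^*\in G^\perp$, indexed by the finite dimensional $G\subset X$, with $h_A(x_G^*)=1$. The bounded net $z_G^*=x^*+\kappa x_G^*$ converges weak$^*$ to $x^*$, and $g(z_G^*)\ge f(z_G^*)\wedge f(x^*)$. Pass to the limit.
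\end{proof}

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item $X$ has the $p$-GPP;
\item $\FBLp[X]$ is $1$-monotonically bounded;
\item $\FBLp[X]$ is countably monotonically bounded;
\item $\FBLp[X]$ has the countable $\lambda$-Fatou property for some $\lambda$.
\end{enumerate}
The same holds for the weak $p$-GPP and $\Hp[X]$.
\end{corollary}

\begin{proof}
For (1)$\Rightarrow$(2) see \cite[Theorem 4.1 and Corollary 4.8]{IO}, and for (3)$\Rightarrow$(4) see \cite[Propositions 2.1 and 2.2]{IO}. The implication (2)$\Rightarrow$(3) is trivial, and Theorem~\ref{dich} gives (4)$\Rightarrow$(1).
\end{proof}

For the Fatou property of $\FBLp[X]$, one can also pass from nets to sequences using the countable supremum property \cite[Lemma 2.1]{PMT}.

\section{Necessary conditions on the sets of exponents}\label{s:nec}

In Theorem~\ref{main}, condition (a) is necessary by (P1), and (b) is obvious. Condition (c) is the next result. Note that it goes upward from $q<2$ as well as downward from $q>2$.

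\begin{theorem}\label{two}
If $X$ has the $q$-GPP for some $q\in(1,\infty)$, then it has the $2$-GPP.
\end{theorem}

\begin{proof}
We first reduce to separable spaces. By (P5), it suffices to treat a countable $2$-limited set $A$. By \cite{SY}, it lies in a separable closed subspace $X_0$ admitting a linear norm preserving extension operator $\sigma:X_0^*\to X^*$. For bounded $B\subset X_0$ and any $r$, the quantity $m_r(B;\sigma^{-1}H)$, computed in $X_0$, is at most $m_r(B;H)$, computed in $X$. So $A$ is $2$-limited in $X_0$, and, by (P2), $X_0$ has the $q$-GPP.

Assume, then, that $X$ is the closure of an increasing union of finite dimensional subspaces $G_n$. Suppose that $m_2(A)\le1$, and that $A$ is not relatively $2$-compact. Take $\mu,\Theta,U$ from (P4). Let $P$ be the orthogonal projection of $L_2(\mu)$ onto its closed subspace $\mathcal H=\{f:Uf\in X\}$. Since $A\subset U(\ball(\mathcal H))$, we have $h_A(x^*)\le\|P\Theta x^*\|_2$. By (P2), for some $c>0$ all the sets
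\[
\mathcal C_n=\Big\{u=\sum_{j=1}^m(P\Theta x_j^*)^2:\ x_j^*\in G_n^\perp,\ \|(x_j^*)\|_{2,\weak}\le1,\ \int u\,d\mu\ge c\Big\}
\]
are nonempty. They decrease with $n$ and lie in $\ball(L_1(\mu))$. They are convex, since families can be concatenated after multiplication by the square roots of the weights.

Pick $u_n\in\mathcal C_n$. By Koml\'os' theorem \cite{Kom}, after passing to a subsequence, the Ces\`aro means of $(u_n)$ converge a.e.\ to a finite limit. Then so do $v_n=n^{-1}\sum_{n<k\le2n}u_k\in\mathcal C_n$. The functions $\sqrt{v_n}$ are bounded in $L_2(\mu)$, hence they converge in $L_1(\mu)$. Passing to a subsequence again, we find $w\in L_1(\mu)$ with $w\ge1$ and $\sqrt{v_n}\le w$ for all $n$. Put
\[
N(f)=\|f/w\|_{L_{q'}(w\mu)},\qquad B=\{Uf:f\in\mathcal H,\ N(f)\le1\}\subset X.
\]
H\"older's inequality gives $h_B(x^*)\le\|\Theta x^*\|_{L_q(w\mu)}$, so $m_q(B)^q\le\int w\,d\mu$. We show that $B$ is not relatively $q$-compact.

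Let $(x_j^*)_{j\le m}$ be the family defining $v_n$, and $f_j=P\Theta x_j^*$. For $\epsilon\in\{-1,1\}^m$, write $x_\epsilon^*=\sum_j\epsilon_jx_j^*$ and $f_\epsilon=\sum_j\epsilon_jf_j$. By Khintchine's inequality, the operator $V_n=(2^{-m/q}x_\epsilon^*)_\epsilon:X\to\ell_q^{2^m}$ has norm at most $C$. Since $q'<\infty$ and $\sum_jf_j^2\le w^2$, the same inequality gives $\E_\epsilon N(f_\epsilon)^{q'}\le C\int w\,d\mu$. Therefore
\[
c\le\sum_j\|f_j\|_2^2=\E_\epsilon\langle Uf_\epsilon,x_\epsilon^*\rangle\le\E_\epsilon N(f_\epsilon)h_B(x_\epsilon^*)\le C|V_n|_B,
\]
with $C$ independent of $n$. As $V_n$ vanishes on $G_n$, (P3) shows that $B$ is not relatively $q$-compact, a contradiction.
\end{proof}

\begin{proposition}\label{coan}
If $X$ is separable, then $\cF(X)$ is coanalytic.
\end{proposition}

\begin{proof}
Take $G_n$ as above. By (P2), (P3) and (P5), $p\notin\cF(X)$ if and only if there is $A=(a_k)\in\ball(X)^\N$ with $m_p(A)<\infty$ and $\inf_nm_p(A;G_n^\perp)>0$. For fixed $H$, the function $(p,A)\mapsto m_p(A;H)$ is the supremum of the continuous functions
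\[
(p,A)\mapsto\Big(\sum_j|x_j^*(a_{k_j})|^p\Big)^{1/p}\Big/\|(x_j^*)\|_{p,\weak},
\]
so it is lower semicontinuous. Thus the complement of $\cF(X)$ is the projection of a Borel subset of $[1,\infty)\times\ball(X)^\N$.
\end{proof}

\section{Sufficient conditions on the sets of exponents}\label{s:suf}

Call an ordered pair $(p,q)$ \emph{unlinked} if $p\ne q$, and either $p\ne2$ or $q=1$. For these pairs, Theorem~\ref{two} does not prevent a space from having the $q$-GPP while failing the $p$-GPP. We shall assemble $X$ from two kinds of spaces.

\begin{theorem}\label{schur}
For every nonempty bounded analytic set $S\subset[1,\infty)$, there is a separable space $X_S$, with the RNP and the Schur property, such that:
\begin{enumerate}
\item $X_S$ fails the $p$-GPP for every $p\in S$;
\item $X_S$ has the $q$-GPP whenever $(p,q)$ is unlinked for every $p\in S$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lorentz}
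For every $p$, there is a separable space $Y_p$ with the RNP such that $\cW(Y_p)=[1,p)$. Moreover, $\cF(Y_p)=[1,p)$ if $p>2$, and $1\in\cF(Y_p)$ if $p>1$.
\end{theorem}

\subsection{Estimates for random sums}

Let $\eta$ be uniformly distributed on $(0,1)$, let $\epsilon$ be an independent random sign, and define
\[
\xi^{(p)}=\epsilon\max\{1,\ \eta^{-1/p'}\log^{-2}(e/\eta)\}.
\]
Then $\xi^{(1)}=\epsilon$, the modulus $|\xi^{(p)}|$ increases with $p$, and direct integration gives
\begin{equation}\label{moment}
\|\xi^{(p)}\|_{p'}\le2.
\end{equation}
For a finite family $y=(y_i)$ in $\ell_s^m$, $1\le s\le\infty$, we write
\[
[y]_p=\E\Big\|\sum_i\xi_iy_i\Big\|,\qquad\|y\|_{s,r}=\Big\|\Big(\sum_i|y_i|^r\Big)^{1/r}\Big\|_s,
\]
where the $\xi_i$ are independent copies of $\xi^{(p)}$. By the contraction principle, such an expectation does not increase if we delete terms, or lower the exponents of some of the $\xi_i$. In particular, $\max_i\|y_i\|\le[y]_1\le[y]_p$.

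For $v=(v_i)\subset\ell_q^m$ and $y\subset\ell_{q'}^m$, put $\langle v,y\rangle=\sum_i\langle v_i,y_i\rangle$. With $\bar q=\max\{q,2\}$ and $\underline q=\min\{q,2\}$, Minkowski's inequality gives
\begin{equation}\label{mink}
\Big(\sum_i\|v_i\|^{\bar q}\Big)^{1/\bar q}\le\|v\|_{q,2}\le\Big(\sum_i\|v_i\|^{\underline q}\Big)^{1/\underline q}.
\end{equation}
In this subsection, constants depend only on the exponents involved.

\begin{lemma}\label{lower}
Let $y=(y_i)_{i\le N}\subset\ell_s^m$.
\begin{enumerate}
\item $\|y\|_{s,2}\le\sqrt2\,[y]_1$.
\item If $p'<r<\infty$, then $(\sum_i\|y_i\|^r)^{1/r}\le C[y]_p$ and $\|y\|_{s,r}\le C[y]_p$.
\item Suppose $p>1$, $s=\infty$, $V:\ell_2^N\to\ell_1^m$, and $v_i=Ve_i$. For every real $n\ge2$,
\[
\langle v,y\rangle\le C\Big(n\|V\|+\frac{\|v\|_{1,2}}{\sqrt{\log n}}\Big)[y]_p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use Khintchine's inequality in each coordinate, then Jensen's inequality.

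(2) Arrange that $\|y_1\|\ge\|y_2\|\ge\cdots$. With probability at least $1-e^{-1/2}$, one of $n$ independent copies of $\eta$ falls in $[1/(2n),1/n]$. Conditioning on the moduli $|\xi_i|$, we get
\[
[y]_p\ge\E\max_i|\xi_i|\|y_i\|\ge\|y_n\|\,\E\max_{i\le n}|\xi_i|\ge(1-e^{-1/2})\|y_n\|\,n^{1/p'}\log^{-2}(2en).
\]
This yields the first estimate. For the second, apply the first one in each coordinate, and use Jensen's inequality.

(3) Let $[y]_p=1$, and consider the rows $y(j)=(y_i(j))_i$ and $v(j)=(v_i(j))_i$ in $\ell_2^N$. The modulus of a standard Gaussian variable is stochastically dominated by $\sqrt{2\log(1/\eta)}\le C|\xi^{(p)}|$. By the contraction principle, $\E\max_j|\langle g,y(j)\rangle|\le C$ for a standard Gaussian vector $g$. Hence $\|y(j)\|_2\le C$. Sudakov's minoration \cite[Theorem 3.18]{LeT} gives a set $\mathcal N$ of at most $n$ rows of $y$ such that every row lies within $C/\sqrt{\log n}$ of $\mathcal N$. Thus
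\[
\langle v,y\rangle=\sum_j\langle v(j),y(j)\rangle\le\sum_{z\in\mathcal N}\|Vz\|_1+\frac{C}{\sqrt{\log n}}\sum_j\|v(j)\|_2.\qedhere
\]
\end{proof}

The next estimate is what distinguishes one exponent from another.

\begin{lemma}\label{key}
Let $(p,q)$ be unlinked. There are $C$ and $p_0\in[1,p]$, with $p_0<p$ unless $p=1$, such that
\[
\sum_{i=1}^N\langle Ve_i,y_i\rangle\le C\,\frac{N^{1/p}}{\sqrt{\log N}}\,[y]_{p_0}
\]
for all $N\ge2$, all contractions $V:\ell_p^N\to\ell_q^m$, and all $y=(y_i)\subset\ell_{q'}^m$.
\end{lemma}

\begin{proof}
Let $v_i=Ve_i$ and $s=q'$. Then $\|v_i\|\le1$, and $\|v\|_{q,2}\le\sqrt2N^{1/p}$ by Lemma~\ref{lower}(1). Once $p_0$ is chosen, we normalize $[y]_{p_0}=1$. In the first four cases we obtain a bound $CN^\alpha$ with $\alpha<1/p$.

\emph{Case 1: $p<\underline q$.} Take $p_0=1$. By \eqref{mink} and Lemma~\ref{lower}(1), $\langle v,y\rangle\le\|v\|_{q,2}\|y\|_{s,2}\le\sqrt2N^{1/\underline q}$.

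\emph{Case 2: $2<p<q$.} Take $2<u<p_0<p$, and write $1/u=(1-\theta)/2+\theta/q$ with $0<\theta<1$. Since $u'>p_0'$, Lemma~\ref{lower}(2) and H\"older's inequality give
\[
\langle v,y\rangle\le\|v\|_{q,u}\|y\|_{s,u'}\le C\|v\|_{q,2}^{1-\theta}\|v\|_{q,q}^\theta\le CN^{(1-\theta)/p+\theta/q}.
\]

\emph{Case 3: $\bar q<p$.} Take $\bar q<u<p_0<p$. By \eqref{mink}, $\sum_i\|v_i\|^u\le\sum_i\|v_i\|^{\bar q}\le CN^{\bar q/p}$. Also $\sum_i\|y_i\|^{u'}\le C$, so $\langle v,y\rangle\le CN^{\bar q/(pu)}$.

\emph{Case 4: $q<p<2$.} Take $q<p_0<p$ and $p_0'<r<s$. After reordering, $\|y_i\|\le Ci^{-1/r}$. The terms with $i\le\sqrt N$ contribute at most $\sqrt N$ to $\langle v,y\rangle$. The remaining family $z=(y_i)_{i>\sqrt N}$ satisfies $\|z\|_{s,2}\le\sqrt2$ and $\|z\|_{s,s}\le CN^{(1/s-1/r)/2}$. As $2<p'<s$, H\"older's inequality gives $\|z\|_{s,p'}\le CN^{-\beta}$ for some $\beta>0$.

Now choose $u\in(q,p)$ with $1/u-\beta<1/p$. Let $\zeta$ and $\zeta'$ be independent $N$-tuples of independent standard symmetric $u$-stable, respectively $p$-stable, variables. By stability, and since $\E|\zeta_1'|^u<\infty$,
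\[
\|v\|_{q,u}^q=c_1\E\|V\zeta\|_q^q\le c_1\E\|\zeta\|_p^q=c_2\E|\langle\zeta,\zeta'\rangle|^q=c_3\E\|\zeta'\|_u^q\le CN^{q/u}.
\]
As $\|z\|_{s,u'}\le\|z\|_{s,p'}$, we conclude that $\langle v,y\rangle\le\sqrt N+CN^{1/u-\beta}$.

\emph{Case 5: $(p,q)=(2,1)$.} Take $p_0=3/2$, and apply Lemma~\ref{lower}(3) with $n=2N^{1/4}$.
\end{proof}

\subsection{A push-out}\label{ss:po}

We now enlarge a space $E$ so that a prescribed set becomes $p$-limited, while keeping track of which operators into $\ell_q$ extend. The push-out is the device of Kisliakov used by Bourgain and Pisier \cite{BP}. Replacing a space by the $\ell_1$-sum of its finite dimensional subspaces goes back to Johnson \cite{Joh}. Independent variables were used to build Schur spaces in \cite{BR}. For the role of the extension of $\ell_q$-valued operators in free lattices, see \cite{OTTT,PMT}.

The data are a separable Banach space $E$, a countable family $(a_i)_{i\in I}\subset E$, a nonempty family $\mathcal K$ of subsets of $I$, and independent variables $(\xi_i)_{i\in I}$, each distributed as some $\xi^{(p_i)}$. We assume that, for a fixed $C$,
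\begin{equation}\label{dom}
\Big\|\sum_ic_ia_i\Big\|\le C\|c\|_2\quad\text{if $c$ is finitely supported in a member of $\mathcal K$.}
\end{equation}

Let $L_1$ be the space of integrable functions measurable with respect to $(\xi_i)$. Choose increasing finite dimensional subspaces $\Lambda_n\subset L_1$ whose union is dense and contains every $\xi_i$. Let $\Gamma$ be the countable set of pairs $\gamma=(J,n)$, where $J=\{i\in K:\xi_i\in\Lambda_n\}$ for some $K\in\mathcal K$. Put $\Lambda_\gamma=\Lambda_n$, $M_\gamma=\operatorname{span}\{\xi_i:i\in J\}$, and
\[
\Lambda=\Big(\bigoplus_\gamma\Lambda_\gamma\Big)_1,\qquad M=\Big(\bigoplus_\gamma M_\gamma\Big)_1.
\]
By \eqref{dom} and Lemma~\ref{lower}(1), there is a bounded $\psi:M\to E$ sending each copy of $\xi_i$ to $a_i$. Define
\[
X=(E\oplus_1\Lambda)/\{(-\psi f,f):f\in M\}.
\]
The natural map $E\to X$ is an isomorphic embedding, and $X/E\cong\Lambda/M$ is a countable $\ell_1$-sum of finite dimensional spaces. So $X$ is separable. By Lemma~\ref{sums}, $X/E$ has the $q$-GPP for every $q$, so Lemma~\ref{three} applies. The RNP and the Schur property are three-space properties \cite{CG}, so each passes from $E$ to $X$.

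For $V:E\to\ell_q^m$ and $K\subset I$, put
\begin{equation}\label{rho}
\rho_K(V)=\sup\Big\{\sum_{i\in K}\langle Va_i,y_i\rangle:\ \E\Big\|\sum_{i\in K}\xi_iy_i\Big\|\le1\Big\},
\end{equation}
where $(y_i)\subset\ell_{q'}^m$ is finitely supported. The Hahn-Banach theorem in $L_1(\ell_{q'}^m)$ shows that, when it is finite,
\begin{equation}\label{kernel}
\rho_K(V)=\min\big\{\|\Phi\|_{L_\infty(\ell_q^m)}:\ \E\,\xi_i\Phi=Va_i\text{ for all }i\in K\big\}.
\end{equation}
Deleting terms does not increase the expectation in \eqref{rho}. Hence $\rho_K(V)$ is monotone and countably subadditive in $K$, and is unaffected by indices with $Va_i=0$. Below, $\|V\|$ refers to the original norm of $E$.

\begin{lemma}\label{ext}
\begin{enumerate}
\item The least norm of an extension of $V:E\to\ell_q^m$ to $X$ equals $\max\{\|V\|,\ \sup_{K\in\mathcal K}\rho_K(V)\}$.
\item If $K\in\mathcal K$ and $p_i\le q$ for all $i\in K$, then $\{a_i:i\in K\}$ is $q$-limited in $X$.
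\end{enumerate}
\end{lemma}

\begin{proof}
An extension of $V$ amounts to a bounded family of operators $V_{(J,n)}:\Lambda_n\to\ell_q^m$ with $V_{(J,n)}\xi_i=Va_i$ for $i\in J$. Its norm is the supremum of $\|V\|$ and the norms of these operators. Taking $V_{(J,n)}f=\E f\Phi$, with $\Phi$ from \eqref{kernel}, gives an extension of norm at most the stated maximum.

Conversely, suppose $V$ has a contractive extension, and fix $K\in\mathcal K$. The operators $V_{(J,n)}$ associated with $K$ have a subsequence converging pointwise on $\bigcup_n\Lambda_n$. The limit extends to a contraction $L_1\to\ell_q^m$. It is represented by some $\Phi=(\Phi_j)$ with $\|\Phi\|_{L_\infty(\ell_q^m)}\le1$ and $\E\,\xi_i\Phi=Va_i$ for $i\in K$. This proves (1). In the setting of (2), \eqref{moment} gives
\[
\sum_j\sup_{i\in K}|\E\,\xi_i\Phi_j|^q\le2^q\,\E\sum_j|\Phi_j|^q\le2^q.\qedhere
\]
\end{proof}

\subsection{Prescribing the failure of the $p$-GPP}

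We code $S$ by the branches of a tree, as is customary in the descriptive set theory of Banach spaces (see e.g.\ \cite{Bos}). From now on, $N_k=2^{2^k}$.

\begin{proof}[Proof of Theorem~\ref{schur}]
Let $\pi:\N^\N\to S$ be a continuous surjection. Choose successively finer partitions $\mathcal P_k$ ($k\ge1$) of $\N^\N$ into cylinders of length at least $k$, so that $1/\pi$ oscillates by at most $2^{-k}$ on each member of $\mathcal P_k$. Their disjoint union $\mathcal T$ is a countable tree, and we write $|t|=k$ for $t\in\mathcal P_k$. Its infinite branches are the sets $b_\sigma=\{t:\sigma\in t\}$, $\sigma\in\N^\N$. Together with their finite initial segments (including $\emptyset$), they form a compact subset $\mathcal B$ of $\{0,1\}^{\mathcal T}$. Let $p_t=\inf\pi(t)$. Then
\begin{equation}\label{close}
p_t\le\pi(\sigma)\quad\text{and}\quad N_{|t|}^{1/p_t-1/\pi(\sigma)}\le2\qquad(t\in b_\sigma).
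\end{equation}

Take disjoint sets $I_t$ of cardinality $N_{|t|}$, and put $E=(\bigoplus_t\ell_{p_t}(I_t))_1$. For $i\in I_t$, let $a_i=N_{|t|}^{-1/p_t}e_i$ and $p_i=p_t$. For $b\subset\mathcal T$ write $K(b)=\bigcup_{t\in b}I_t$, and let $\mathcal K=\{K(b):b\in\mathcal B\}$. Condition \eqref{dom} holds with $C=\sum_kN_k^{-1/\max\{2,\sup S\}}$. Let $X_S$ be the resulting push-out. It is separable, with the RNP and the Schur property.

(1) Let $p=\pi(\sigma)$ and $A=\{a_i:i\in K(b_\sigma)\}$. By Lemma~\ref{ext}(2), $A$ is $p$-limited. For $t\in b_\sigma$, the function
\[
\Phi_t=\sum_{i\in I_t}\frac{\operatorname{sign}\xi_i}{\E|\xi_i|}\,a_i
\]
takes values in $\ball(\ell_{p_t}(I_t))$, and $\E\,\xi_i\Phi_t=P_{\{t\}}a_i$ for all $i\in I$. Hence
\[
(e,(f_\gamma))\mapsto P_{\{t\}}e+\sum_\gamma\E f_\gamma\Phi_t
\]
induces a contraction $Q_t:X_S\to\ell_p(I_t)$. If $f$ depends on finitely many $\xi_i$, then $\E f\Phi_t=0$ for all but finitely many $t$. Thus $Q_t\to0$ pointwise along $b_\sigma$. On the other hand, $|Q_t|_A=N_{|t|}^{1/p-1/p_t}\ge1/2$. By (P3), $A$ is not relatively $p$-compact.

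(2) Let $B\subset E$ be $q$-limited in $X_S$. For finite $D$ the space $P_DE$ is finite dimensional. So, by Lemma~\ref{three} and (P2), it suffices to prove that $\inf_Dm_q(P_D^\perp B)=0$. Suppose not. Take $c$, $D_n$ and $V_n$ from Lemma~\ref{sums}(1), and let $R_n=V_nP_{D_n}:E\to\ell_q^{m_n}$. Then $\|R_n\|\le1$ and $|R_n|_B>c$. Define
\[
g_n(b)=\rho_{K(b)}(R_n)=\rho_{K(b\cap D_n)}(V_n|_E)\qquad(b\in\mathcal B).
\]
By Lemma~\ref{ext}(1), $0\le g_n\le1$. Since $g_n(b)$ depends only on $b\cap D_n$, the function $g_n$ is continuous.

We claim that $g_n\to0$ pointwise. This is clear at finite $b$. For $b=b_\sigma$, take $p_0$ from Lemma~\ref{key} for the pair $(\pi(\sigma),q)$. Then $p_t\ge p_0$ for all but finitely many $t\in b$. For these $t$, Lemma~\ref{key} and \eqref{close} give $\rho_{I_t}(R_n)\le C_\sigma2^{-|t|/2}$. As the sets $D_n$ are disjoint, for large $n$ we have
\[
g_n(b)\le C_\sigma\sum_{t\in b\cap D_n}2^{-|t|/2},
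\]
and the right side tends to $0$.

Consequently, $g_n^q\to0$ weakly in $C(\mathcal B)$. Given $\vr>0$, Mazur's theorem provides finitely supported convex weights $(\tau_n)$ with $\sum_n\tau_ng_n^q\le\vr$ on $\mathcal B$. By averaging many such systems with disjoint supports, we also get $\max_n\tau_n\le\vr$. Consider $R=(\tau_n^{1/q}R_n)_n$, with values in the $\ell_q$-sum of the spaces $\ell_q^{m_n}$. We have
\[
\|Rx\|^q\le\vr\sum_n\|P_{D_n}x\|^q\le\vr\|x\|^q,\qquad\rho_{K(b)}(R)^q\le\sum_n\tau_ng_n(b)^q\le\vr,
\]
the second estimate by \eqref{kernel}. So $R$ extends to $X_S$ with norm at most $\vr^{1/q}$, whereas $|R|_B>c$. Hence $m_q(B)\ge c\vr^{-1/q}$ for every $\vr$, a contradiction.
\end{proof}

\subsection{Prescribing the failure of the weak $p$-GPP}

\begin{proof}[Proof of Theorem~\ref{lorentz}]
Let $w_k=1/(k\log_2(k+1))$, and let $E=d(w,1)$ be the Lorentz sequence space. Its norm is $\|x\|=\sum_kw_kx_k^\downarrow$, where $x^\downarrow$ is the decreasing rearrangement of $|x|$. The function $\varphi(n)=\sum_{k\le n}w_k$ tends to infinity like $\log\log n$. The unit vector basis is symmetric and boundedly complete, so $E$ is a separable dual space. Thus $E$ has the RNP, and it has the $q$-GPP for all $q$ by \cite[Proposition 7.1]{IO}.

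Let $Y_p$ be the push-out for $a_i=e_i$, $p_i=p$ and $\mathcal K=\{\N\}$; condition \eqref{dom} holds because $w\in\ell_2$. By Lemma~\ref{ext}(2), the basis of $E$ is $p$-limited in $Y_p$. Hence $\cW(Y_p)\subset[1,p)$.

\emph{The weak $q$-GPP for $q<p$.} Let $B\subset E$ be $q$-limited in $Y_p$, and fix $u\in(q,p)$. For $J\subset\N$ with $|J|=n$, let $V_J:E\to\ell_q(J)$ be the restriction map. Then
\[
\|V_J\|^q\le\sum_{k\le n}\varphi(k)^{-q}=o(n),\qquad\rho_\N(V_J)\le Cn^{1/u}.
\]
The first estimate holds because $x_k^\downarrow\le\|x\|/\varphi(k)$. The second follows from $\sum_{i\in J}\|y_i\|\le Cn^{1/u}[y]_p$, which is a consequence of Lemma~\ref{lower}(2). By Lemma~\ref{ext}(1), $\sum_{i\in J}h_B(e_i^*)^q=o(|J|)$ uniformly in $J$. Therefore $h_B(e_i^*)\to0$.

If $B$ is not relatively compact, then by (P1) some sequence $(x_n)\subset B$ converges weakly to a point $x$, with $\inf_n\|x_n-x\|>0$. By the above, $\|x_n-x\|_\infty\to0$. However, a normalized block basis of $d(w,1)$ whose coefficients tend to zero has a subsequence equivalent to the basis of $\ell_1$ \cite[Proposition 4.e.3]{LT}. By a small perturbation, the weakly null sequence $(x_n-x)$ would have such a subsequence, which is impossible. Now apply Lemma~\ref{three}.

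\emph{The $q$-GPP when $\bar q<p$, or $q=1<p$.} We show that $\rho_\N(V)\le C$ for all contractions $V:E\to\ell_q^m$. Then, by Lemma~\ref{ext}(1), a subset of $E$ which is $q$-limited in $Y_p$ is $q$-limited in $E$, hence relatively $q$-compact. Lemma~\ref{three} then finishes the proof.

Let $v_i=Ve_i$. By \eqref{mink} and Lemma~\ref{lower}(1), for finite $J$,
\begin{equation}\label{fund}
\Big(\sum_{i\in J}\|v_i\|^{\bar q}\Big)^{1/\bar q}\le\|(v_i)_{i\in J}\|_{q,2}\le\sqrt2\,\varphi(|J|).
\end{equation}
Fix a finitely supported $y$ with $[y]_p\le1$. We may set $v_i=0$ off the support of $y$, and reorder the indices so that $\|v_i\|$ is nonincreasing. Then $\|v_n\|\le\sqrt2\,\varphi(n)n^{-1/\bar q}$. If $\bar q<p$, choose $u\in(\bar q,p)$. Then $\sum_n\|v_n\|^u\le C$, and Lemma~\ref{lower}(2) gives $\langle v,y\rangle\le C$.

Now let $q=1<p$, and $J_k=\{i:N_k<i\le N_{k+1}\}$ for $k\ge1$. Note that $\|v_i\|\le CN_k^{-3/8}$ on $J_k$. Split $x\in\ball(\ell_2(J_k))$ as $x'+x''$, where $x'$ keeps the coordinates of modulus greater than $N_k^{-1/4}$. Then $\|x'\|_1\le N_k^{1/4}$ and $\|x''\|_E\le\|w\|_{4/3}\|x''\|_4\le CN_k^{-1/8}$. So $V:\ell_2(J_k)\to\ell_1^m$ has norm at most $CN_k^{-1/8}$. Lemma~\ref{lower}(3) with $n=2N_k^{1/16}$, together with \eqref{fund}, gives
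\[
\sum_{i\in J_k}\langle v_i,y_i\rangle\le C\Big(N_k^{-1/16}+\frac{\varphi(N_{k+1})}{\sqrt{\log N_k}}\Big)\le Ck2^{-k/2}.
\]
These bounds are summable, and the indices $i\le N_1=4$ contribute at most $4$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Necessity was shown in Section~\ref{s:nec}. Suppose (a), (b) and (c) hold. Write $[1,\infty)\setminus F$ as the union of a family $\mathcal S$ of nonempty bounded analytic sets. Singletons always work, and if $F$ is coanalytic we take $\mathcal S$ countable. By (a), there is a countable $P\subset[1,\infty)\setminus W$ with $W=\bigcap_{p\in P}[1,p)$; the empty intersection is $[1,\infty)$. Put
\[
X=\Big(\mathbb R\oplus\bigoplus_{S\in\mathcal S}X_S\oplus\bigoplus_{p\in P}Y_p\Big)_1.
\]
This space has the RNP, and it is separable if $\mathcal S$ is countable. By (P1), a Schur space has the weak $q$-GPP for all $q$. Lemma~\ref{sums}(2) therefore gives $\cW(X)=W$ and $\cF(X)\subset F$.

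Let $q\in F$. By (c), the pair $(p,q)$ is unlinked for every $p\notin F$, so each $X_S$ has the $q$-GPP. For $p\in P$, we have $q<p$ by (b). If $p>2$, then $Y_p$ has the $q$-GPP. If $p\le2$, then $2\notin W$, so $q=1$ by (b) and (c), and again $Y_p$ has the $q$-GPP. Thus $\cF(X)=F$.

To obtain a space without the RNP, add one more summand, namely the space from Corollary~\ref{her}(2) below. \qed

\section{Examples: spaces with the $p$-GPP for every $p$}\label{s:ex}

\subsection{$\mathcal L_\infty$-spaces and the subspace problem}

\begin{theorem}\label{linf}
An $\mathcal L_\infty$-space $X$ with the Schur property has the $p$-GPP for every $p$.
\end{theorem}

\begin{proof}
Recall that $X$ has the approximation property and $X^{**}$ is injective \cite{LR}. Let $m_p(A)\le1$, take $\mu$ and $U$ from (P4), and fix a finite $s>\max\{p,2\}$. The space $G=\{f\in L_{s'}(\mu):Uf\in X\}$ is reflexive, so $U|_G:G\to X$ is compact. Given $\vr>0$, choose a finite rank $U_0:G\to X$ with $\|U|_G-U_0\|\le\vr$. Extend the difference to $R:L_{s'}(\mu)\to X^{**}$, with $\|R\|\le C\vr$.

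Let $V:X\to\ell_p^m$ be a contraction vanishing on $U_0(G)$. The space $X^{**}$ is complemented in a $C(K)$-space, and $\ell_p$ has cotype $\max\{p,2\}$. Hence $\pi_s(V^{**})\le C$ by \cite[Theorem 11.14]{DJT}, and $\pi_s(V^{**}R)\le C\vr$. Write $V^{**}Rf=\int f\Phi\,d\mu$. The $L_{s'}$-normalized indicators of a finite partition have weak $s$-norm $1$. Testing on them shows that the conditional expectations of $\Phi$ on finite partitions have norm at most $C\vr$ in $L_s(\mu;\ell_p^m)$. So the same bound holds for $\Phi$.

Each $a\in A$ equals $Uf$ for some $f\in G\cap\ball(L_{p'}(\mu))$, and then $Va=\int f\Phi\,d\mu$. Consequently $|V|_A\le\|\Phi\|_{L_p(\mu;\ell_p^m)}\le C\vr$. Thus $m_p(A;U_0(G)^\perp)\le C\vr$, and (P2) applies.
\end{proof}

\begin{corollary}\label{her}
\begin{enumerate}
\item There are separable spaces $X\subset Y$ such that $\FBLp[Y]$ has the Fatou property for every $p$, and $\FBLp[X]$ has it for no $p$.
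\item There is a separable space which fails the RNP and has the $p$-GPP for every $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{BP}, every separable $X$ embeds isometrically in a separable $\mathcal L_\infty$-space $Y$ such that $Y/X$ has the Schur property. If $X$ is a Schur space, so is $Y$, and Theorem~\ref{linf} applies. For (1), take $X=X_{\{1,2\}}$; here $\cF(X)=\emptyset$ by Theorems~\ref{schur} and~\ref{two}. For (2), take for $X$ the Schur subspace of $L_1(0,1)$ without the RNP from \cite{BR}.
\end{proof}

\subsection{A dual space without the RNP}

For dual spaces the RNP implies the $p$-GPP, and the converse holds for duals complemented in a Banach lattice \cite[Proposition 7.1 and Corollary 7.4]{IO}. In general the converse fails. Hagler \cite{Hag} constructed a separable space $JH$ containing no copy of $\ell_1$, such that the quotient of $JH^*$ by a separable subspace is isomorphic to $c_0(\Gamma)$, with $\Gamma$ uncountable. Being a nonseparable dual of a separable space, $JH^*$ fails the RNP.

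\begin{proposition}
The space $JH^*$ has the $p$-GPP for every $p$.
\end{proposition}

\begin{proof}
Write $Y=JH$, and let $Q=(Q_\gamma):Y^*\to c_0(\Gamma)$ be a surjection with separable kernel. Let $A\subset Y^*$ satisfy $m_p(A)\le1$. The evaluation operator $T:Y\to\ell_\infty(A)$ has $\pi_p(T)\le1$. Let $\mu$ be a Pietsch measure for $T$ on the weak$^*$ compact set $K=\ball(Y^*)$.

By the Odell-Rosenthal theorem \cite[Section 2.e]{LT}, each $Q_\gamma$ is Borel on $K$. The set $\Gamma_0=\{\gamma:\mu(Q_\gamma\ne0)>0\}$ is countable. Otherwise, for some $\delta>0$, infinitely many of the sets $\{|Q_\gamma|>\delta\}$ would have measure greater than $\delta$, and some point of $K$ would belong to infinitely many of them. Hence $Z=Q^{-1}(c_0(\Gamma_0))$ is separable. Let $G_n$ be increasing finite dimensional subspaces with union dense in $Z$, and let $H_n\subset Y$ be their preannihilators.

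We claim that $\pi_p(T|_{H_n})\to0$. Choose finite families in $H_n$, of weak $p$-norm at most $1$, which nearly attain these norms. They define weak$^*$ continuous contractions $V_n:Y^*\to\ell_p^{m_n}$, tending to zero pointwise on $Z$, with
\[
\pi_p(T|_{H_n})^p\le2\int_K\|V_ny^*\|^p\,d\mu(y^*).
\]
Suppose $y_1^*,\dots,y_M^*\in K$ are such that the $Qy_i^*$ have disjoint supports outside $\Gamma_0$. Then all sums $\sum_i\pm y_i^*$ lie within distance $C$ of $Z$, with $C$ independent of $M$. As $\ell_p$ has cotype $r=\max\{p,2\}$,
\[
\limsup_n\sum_{i=1}^M\|V_ny_i^*\|^r\le C.
\]
This inequality defines a Borel subset of $K^M$, which has full measure by Fubini's theorem. Indeed, once $y_1^*,\dots,y_{i-1}^*$ are fixed, only countably many coordinates outside $\Gamma_0$ have to be avoided, and almost every $y_i^*$ avoids them. Fatou's lemma now gives $\limsup_n\int\|V_ny^*\|^r\,d\mu\le C/M$ for every $M$, which proves the claim.

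Finally, $H_n^{**}=G_n^\perp\subset Y^{**}$ and $h_A(y^{**})\le\|T^{**}y^{**}\|$. An operator and its second adjoint have the same $p$-summing norm, so $m_p(A;G_n^\perp)\le\pi_p(T|_{H_n})\to0$. By (P2), $A$ is relatively $p$-compact.
\end{proof}

\begin{remark}
The spaces $X_S$ and $Y_p$ have the RNP and fail the $q$-GPP for some $q$, so they are not isomorphic to dual spaces. We have not determined which sets $\cF(X)$ occur when $X$ is required to be a dual space.
\end{remark}

\end{document}
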